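\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{Counterfactual Local Friendliness in Every Run:\\
An Optimal $\epsilon$-Bounded One-Friend Paradox and a $d$-Box Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Wigner's-friend no-go theorem with one friend, two outside observers and finitely many settings. It uses only predictions of probability zero and gives a contradiction in every run, although the friend's entire observation is within $\epsilon$ of the identity channel in diamond distance. A friend's measurement admits such a paradox if and only if each of its effects has a kernel of dimension at least two. For a $d$-level object, $d\ge3$, the least possible disturbance is exactly $\epsilon=2/d$. This goes beyond von Liechtenstein's \emph{Counterfactual Local Friendliness} proposal, which relies on post-selection and controls the disturbance only on selected states.

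We also give a noise-tolerant $d$-box inequality. With it we show that the infimum of the locally friendly weight of quantum correlations at disturbance $\epsilon\le1/d$ is $(\sqrt{1-\epsilon}-\sqrt{(d-1)\epsilon})^2$. As a by-product we obtain a nonlocal game that two qutrits win with certainty, while the value attainable with maximally entangled states is below one. This answers a question of Man\v{c}inska.
\end{abstract}

\section{Introduction}
An interaction-free measurement (IFM) locates an absorbing object while almost never hitting it \cite{EV,Kwiat}. Local Friendliness (LF) theorems show that a reversible observer cannot have absolute outcomes unless free choices have effects outside their future light cones \cite{Bong,WCR}. Von Liechtenstein \cite{vL} proposed to join the two subjects under the name Counterfactual Local Friendliness (CLF). His main claim is that two friends, whose flags disturb a ``bomb'' by at most $\epsilon$, reach contradictory certainties on a post-selected event.

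That proposal leaves two problems. Its oracle copies the bomb's value, so it preserves basis states but completely dephases their superpositions. Also, its proof is a sketch that we could not complete. The two flags copy commuting observables, each of which fixes the value of a coin, so flags that reliably certify opposite values occur together with probability zero. We do not rely on that argument.

We have two aims: (i) to obtain a logical contradiction in \emph{every} run from a single friend who barely disturbs \emph{any} state, and (ii) to find the exact cost in disturbance of this paradox and of its statistical counterpart.

\subsection{Notation and conventions}
Hilbert spaces are finite-dimensional, and sets of settings and outcomes are finite. The object has Hilbert space $H=\C^d$, with ``box'' basis $\ket k$, $k\in\mathbb Z_d$. Inner products are antilinear in the first argument, $P_U$ projects onto the subspace $U$, and $B^{\mathsf t}$ is the transpose of $B$. We use three assumptions.
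\begin{itemize}
\item[(Q)] The outside observers can reverse the friend's laboratory, and outcomes of theirs that have quantum probability zero do not occur.
\item[(S)] Every observation, including the friend's, has a single absolute outcome.
\item[(L)] A possible set of events remains possible together with any value of a setting chosen outside the past light cones of those events.
\end{itemize}
Assumption (L) is the Possibilistic Local Agency of Haddara and Cavalcanti \cite{HC}, which is weaker than the usual LF locality assumption. It takes the place of the cross-agent consistency rule of \cite{vL}.

\subsection{Statement of novelty and contributions}
\textbf{A one-friend paradox in every run (primary).} The possibilistic LF theorem of \cite{HC} is conditional on a Hardy event. GHZ-type arguments avoid post-selection but use three separated laboratories \cite{Leegwater,WBPW,GHZLF}. The two-party construction of \cite{Moreno} reaches a maximal violation only in the limit of infinitely many settings. All of these use sharp measurements by the friends. Theorem~\ref{thm:main} needs two parties, one friend and finitely many settings, with no post-selection. To our knowledge this is new even for a sharp friend, and we obtain it at arbitrarily small disturbance.

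\textbf{Optimality.} Theorem~\ref{thm:main} characterizes all measurements by the friend that admit such a paradox. Theorem~\ref{thm:weight} gives the exact trade-off between disturbance and locally friendly weight in every dimension.

\textbf{Pseudo-telepathy.} Some games can be won with certainty only with non-maximally entangled states \cite{Lalonde}. Man\v{c}inska reduced the Schmidt rank required to four and asked whether three is possible \cite[Open question~3]{Mancinska}. Corollary~\ref{cor:game} shows that it is.

\section{\texorpdfstring{$\epsilon$}{Epsilon}-counterfactuality: a channel-level model}
\subsection{Preliminaries}
The friend, Charlie, interacts unitarily with the object in a sealed laboratory and reads a flag $c$. His \emph{module} is the resulting isometry $\sum_{c,i}K_{c,i}\otimes\ket{c,i}$, where the operators $K_{c,i}$ act on $H$. Its effects and its channel on the object are
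\[
E_c=\sum_iK_{c,i}^\dagger K_{c,i},\qquad
\mathcal K(\rho)=\sum_{c,i}K_{c,i}\rho K_{c,i}^\dagger .
\]
We discard flags with $E_c=0$.

\subsection{Definition of the disturbance}
\begin{definition}
The disturbance of a module is $\epsilon=\frac12\|\mathcal K-\mathrm{id}\|_\diamond$.
\end{definition}
This accounts for all flags and all inputs, including entangled ones. The sum over flags cannot be dropped. If a flag excludes a unit vector $k$, and can occur on a unit vector $v\perp k$, then the nearly orthogonal inputs $k+\delta v$ and $v$ have the same output conditional on that flag.

\begin{lemma}\label{lem:eps}
Every module satisfies $1-\epsilon\le d^{-2}\sum_{c,i}|\Tr K_{c,i}|^2$. If $n$ of its Kraus operators sum to $\sigma I$ with $\sigma>0$, then $\epsilon\le1-\sigma^2/n$.
\end{lemma}
\begin{proof}
Apply $\mathcal K$ to half of a maximally entangled state and test whether that state survives. The test succeeds with probability $d^{-2}\sum|\Tr K_{c,i}|^2$, which must be at least $1-\epsilon$. For the second claim, mix the $n$ operators by a unitary matrix with first row $(1,\dots,1)/\sqrt n$. The new Kraus representation contains $\sigma I/\sqrt n$, so $\mathcal K=(\sigma^2/n)\,\mathrm{id}+(1-\sigma^2/n)\mathcal K'$ for some channel $\mathcal K'$.
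\end{proof}

\subsection{Oracle description: the ring module}\label{sec:ring}
Arrange $d\ge3$ boxes in a ring and put
\begin{equation}\label{eq:ring}
\Pi_c=\proj c+\proj{c+1},\qquad K_c=\frac{I-\Pi_c}{\sqrt{d-2}},\qquad c\in\mathbb Z_d .
\end{equation}
Since $\sum_c\Pi_c=2I$, this is a module. Every flag is a null result: it certifies that boxes $c$ and $c+1$ are empty. An object in a definite box is left exactly as it was. Moreover $\sum_cK_c=\sqrt{d-2}\,I$, so Lemma~\ref{lem:eps} gives $\epsilon=2/d$.

An ideal Zeno bomb tester \cite{Kwiat} can be used instead when $d\ge4$. Charlie picks $c$ uniformly and interrogates boxes $c$ and $c+1$ together. The outcome ``no bomb'' has Kraus operator $(I-\Pi_c)/\sqrt d$, and the operators of the other outcomes vanish on the remaining $d-2$ boxes. Thus every effect annihilates at least two box states, and Lemma~\ref{lem:eps} gives $\epsilon\le1-(1-2/d)^2<4/d$.

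\section{CLF paradox: one friend and no post-selection}
The object is entangled with a system held by Bob. After Charlie has read his flag, Alice and Bob choose settings $x,y$ and obtain outcomes $a,b$ at spacelike separation. For $x=0$, Alice asks Charlie and reports $a=c$. For $x\ne0$, she reverses the module and measures a POVM $\{A_{a|x}\}$ on the object. This is general, because any measurement of the whole laboratory pulls back to a POVM on $H$. With $A_{c|0}=E_c$, the predictions are
\[
p(a,b|x,y)=\Tr[\rho\,(A_{a|x}\otimes B_{b|y})].
\]
This is the one-friend scenario of \cite{WCR}. A \emph{protocol} consists of a module, a state and the measurements.

\begin{definition}\label{def:account}
An \emph{account} of the flag $c$ is a family of nonempty sets $\Omega_{xy}$ of outcome pairs such that
\begin{itemize}
\item[(i)] $p(a,b|x,y)>0$ for all $(a,b)\in\Omega_{xy}$;
\item[(ii)] $a=c$ for all $(a,b)\in\Omega_{0y}$;
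\item[(iii)] the set of $a$ occurring in $\Omega_{xy}$ does not depend on $y$, and the set of $b$ does not depend on $x$.
\end{itemize}
A protocol is \emph{totally paradoxical} if no flag has an account.
\end{definition}
Suppose that Charlie can see $c$, and let $\Omega_{xy}$ contain the pairs that are possible together with $c,x,y$. These sets are nonempty by (S) and (L), and conditions (i), (ii), (iii) follow from (Q), (S), (L) respectively. In a totally paradoxical protocol, therefore, the assumptions lead to a contradiction whatever Charlie sees.

For a positive definite $R$ with $\Tr R^2=1$, let $\ket{\psi_R}=\sum_{i,j}R_{ij}\ket i\ket j$. Then
\begin{equation}\label{eq:born}
\langle\psi_R|A\otimes B^{\mathsf t}|\psi_R\rangle=\Tr(ARBR),
\end{equation}
and for effects $A,B$ this vanishes exactly when $ARB=0$. For such states we always specify Bob's effects by their transposes. Our explicit choice is
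\begin{equation}\label{eq:state}
R^2=\frac{2}{d(3d-1)}\sum_{m=0}^{d-1}(d+m)\proj{f_m},\qquad
\ket{f_m}=\frac1{\sqrt d}\sum_ke^{-2\pi imk/d}\ket k .
\end{equation}

\subsection{Theorem 1: the optimal CLF no-go result}
\begin{theorem}[CLF in every run]\label{thm:main}\leavevmode
\begin{itemize}
\item[(a)] A module is part of some totally paradoxical protocol if and only if $\dim\ker E_c\ge2$ for every flag $c$.
\item[(b)] For every $d\ge3$, the module \eqref{eq:ring}, the state \eqref{eq:state} and finitely many projective measurements with at most three outcomes form a totally paradoxical protocol with $\epsilon=2/d$.
\item[(c)] Every totally paradoxical protocol on a $d$-level object has $\epsilon\ge2/d$.
\end{itemize}
\end{theorem}

The idea is as follows. Charlie's flag excludes a plane. Passing this exclusion to Bob and back tilts the plane, because the state is not maximally entangled. Two different excluded planes then exclude further directions, until no outcome is left.

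\subsection{Propagation of null results}
Fix $R$ and a flag $c$, and put $T=R^{-1}$ and $\kappa=\|R\|\,\|T\|$. We define families $\N_j$ of subspaces of $H$, where even levels $j$ refer to Alice and odd levels to Bob. They are the smallest families with two properties:
\begin{itemize}
\item[(N1)] If $j$ is even, every subspace of $\ker E_c$ is in $\N_j$.
\item[(N2)] If $U\perp U'$ and $RU,RU'\in\N_j$, every subspace of $U\oplus U'$ is in $\N_{j+1}$.
\end{itemize}
Each family contains $\{0\}$ and is closed under taking subspaces. We also have
\begin{equation}\label{eq:ladder}
V\in\N_j\ \Longrightarrow\ TV\in\N_{j+1},\qquad\qquad \N_j\subseteq\N_{j+2}.
\end{equation}
The first statement is (N2) with $U'=\{0\}$. The second follows by induction from $\N_0\subseteq\N_2$.

\begin{lemma}[Soundness]\label{lem:sound}
If $H\in\N_J$ for some $J$, there are finitely many projective measurements, each with at most three outcomes, such that $c$ has no account in any protocol on $\psi_R$ that includes them.
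\end{lemma}
\begin{proof}
Unfold the derivation of $H\in\N_J$ into a binary tree of depth at most $J$. To each node $V\in\N_j$ attach a setting, Alice's for even $j$ and Bob's for odd $j$, with a \emph{marked} outcome whose effect $F$ satisfies $FV=0$. At a leaf, given by (N1), use $x=0$ and mark $c$. At a node given by (N2), use
\begin{equation}\label{eq:test}
\{P_U,\ P_{U'},\ F=I-P_U-P_{U'}\}
\end{equation}
and mark the last outcome. Zero projectors are allowed.

We claim that in an account of $c$ each of these settings has only its marked outcome. At the leaves this is (ii). At a node \eqref{eq:test}, let $F_1$ be the marked effect of the child $RU$, whose setting belongs to the other party. If the outcome $P_U$ occurred, then by (iii) and induction it would occur together with $F_1$. But $F_1RP_U=0$, so \eqref{eq:born} contradicts (i). The same holds for $P_{U'}$, which proves the claim. At the root the marked effect annihilates $H$. It has probability zero, which contradicts (i).
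\end{proof}

\begin{lemma}[Growth]\label{lem:grow}
Let $\kappa^2<2$. Suppose that $V\in\N_j$ has dimension at least two, that $w\notin V$, and that $\C w\in\N_j$. Then $T^n(V+\C w)\in\N_{j+n}$ for some $n$.
\end{lemma}
The proof is in Appendix~\ref{app:grow}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that all kernels have dimension at least two. Choose $R$ with distinct eigenvalues and $\kappa^2<2$, such that no eigenvector is orthogonal to any of the subspaces $\ker E_c$. Almost every eigenbasis has the last property. Call a subspace \emph{generating} if it lies in no proper $R$-invariant subspace. Every proper invariant subspace is orthogonal to some eigenvector, so each $\ker E_c$ is generating.

Fix $c$, and let $V\in\N_j$ be generating with $2\le\dim V<d$. Since $R$ is a polynomial in $T^2$, the subspace $V$ is not $T^2$-invariant. Pick $w\in T^2V\setminus V$. By \eqref{eq:ladder}, both $V$ and $\C w$ lie in $\N_{j+2}$. Lemma~\ref{lem:grow} puts some $T^n(V+\C w)$ in a later family. This subspace has dimension $\dim V+1$. It is generating, because an $R$-invariant subspace that contains it also contains $V$. Starting from $\ker E_c$, we reach $H\in\N_J$ after at most $d-2$ such rounds. Collecting the measurements of Lemma~\ref{lem:sound} for all $c$ proves sufficiency in (a). Necessity is proved in Appendix~\ref{app:converse}.

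For (b), the matrix \eqref{eq:state} has distinct eigenvalues and $\kappa^2=2-1/d$, and no Fourier vector is orthogonal to a box state. The argument therefore applies to the ring module. It applies equally to the bomb tester of Section~\ref{sec:ring}.

For (c), part (a) shows that every $K_{c,i}$ has rank at most $d-2$. By Cauchy--Schwarz, $|\Tr K_{c,i}|^2\le(d-2)\Tr K_{c,i}^\dagger K_{c,i}$. Summing and using Lemma~\ref{lem:eps} gives $1-\epsilon\le(d-2)/d$.
\end{proof}

\subsection{The role of unequal Schmidt coefficients}
A maximally entangled state never gives a total paradox. To see this, let $R\propto I$ and pick $v\ne0$ in the range of $E_c$. Keep the outcome $c$ for $x=0$, and for all other settings keep the outcomes whose effects do not annihilate $v$. Every kept effect $B$ of Bob has $BE_c\ne0$. If $Av\ne0$, then $0<\ip v{Av}=\sum_b\ip v{AB_bv}$ for any POVM $\{B_b\}$, so $AB_b\ne0$ for some kept $b$. The same holds with the parties exchanged. Hence the kept pairs of positive probability form an account of $c$.

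This is a possibilistic form of an obstruction found for no-signalling adversaries in \cite{Acin,RLW}. It explains why the magic square and the usual Kochen--Specker games cannot give Theorem~\ref{thm:main}. It also suggests the following consequence.

\begin{corollary}\label{cor:game}
There is a finite two-player game with these properties.
\begin{itemize}
\item[(a)] It is won with certainty using the state $(\sqrt3\ket{00}+2\ket{11}+\sqrt5\ket{22})/\sqrt{12}$.
\item[(b)] The supremum of its winning probability over maximally entangled states of all finite dimensions, with arbitrary POVMs, is less than one.
\item[(c)] It has a question that no perfect no-signalling strategy answers deterministically.
\end{itemize}
\end{corollary}
The proof is in Appendix~\ref{app:game}. Schmidt rank three is the minimum, since a game won with certainty at Schmidt rank two has a perfect classical strategy \cite{BMT}.

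\section{A \texorpdfstring{$d$}{d}-box inequality (quantitative paradox)}
\subsection{Locally friendly weight}
Under the probabilistic LF assumptions \cite{Bong,WCR}, the statistics are a mixture of no-signalling behaviours $p_c$, where $p_c$ always has $a=c$ when $x=0$. Call such a mixture \emph{LF}. The \emph{LF weight} $\omega(p)$ is the largest $\omega$ for which $p=\omega p_{\rm LF}+(1-\omega)p'$ with $p_{\rm LF}$ LF and $p'$ no-signalling. Thus $1-\omega$ is the one-friend version of the non-absoluteness fraction of \cite{Moreno}. A totally paradoxical protocol has $\omega=0$, since the support of any $p_c$ present in the decomposition would be an account of $c$.

\subsection{Single-world bound}
Let $N$ be even, and let the flags and all outcomes lie in $\mathbb Z_d$. Besides $x=0$, Alice has the odd settings and Bob the even settings $t\in\{0,\dots,N-1\}$. Write $o_t$ for the outcome of such a setting, and define
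\[
P_{\rm hit}=P(a=b\,|\,x=0,y=0),\qquad
\Delta=\sum_{t=0}^{N-2}P(o_t\ne o_{t+1})+P(o_0\ne o_{N-1}+1).
\]
If the flag $c$ means ``box $c$ is empty'' and Bob's setting $0$ locates the object, then $P_{\rm hit}$ is the probability that the flag is wrong. The quantity $\Delta$ is a chained Bell expression, and the next proof adapts the argument of Barrett, Kent and Pironio \cite{BKP}.

\begin{lemma}\label{lem:ineq}
Every LF behaviour satisfies
\begin{equation}\label{eq:dbox}
d\,P_{\rm hit}+(d-1)\Delta\ \ge\ 1 .
\end{equation}
Every no-signalling behaviour satisfies $\omega\le d\,P_{\rm hit}+(d-1)\Delta$.
\end{lemma}
\begin{proof}
By linearity it suffices to prove \eqref{eq:dbox} for one $p_c$. No-signalling gives each $o_t$ a well-defined distribution. Let $\mu$ be that of $o_0$, so that $P_{\rm hit}=\mu(c)$. The total-variation distance between the distributions of two variables is at most the probability that they differ. The triangle inequality along the chain therefore gives
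\[
\max\mu-\min\mu\ \le\ \tfrac12\sum_{k\in\mathbb Z_d}|\mu(k+1)-\mu(k)|\ \le\ \Delta .
\]
Hence $1=\sum_k\mu(k)\le\mu(c)+(d-1)(\mu(c)+\Delta)$. The bound on $\omega$ follows because the left side of \eqref{eq:dbox} is nonnegative on $p'$.
\end{proof}
Unlike the three-box bound of \cite{vL}, inequality \eqref{eq:dbox} has explicit constants and needs neither noncontextuality nor a stability assumption on ontic distributions.

\subsection{Quantum violation and the exact trade-off}
\begin{theorem}\label{thm:weight}
Let $d\ge2$. Over all protocols on a $d$-level object with disturbance at most $\epsilon$,
\[
\inf\omega=
\begin{cases}
\big(\sqrt{1-\epsilon}-\sqrt{(d-1)\epsilon}\,\big)^2,&0\le\epsilon\le1/d,\\[2pt]
0,&\epsilon\ge1/d .
\end{cases}
\]
\end{theorem}
\begin{proof}
It suffices to treat $\epsilon\le1/d$. Write $1/d=\sin^2\theta$ and $\epsilon=\sin^2\xi$, with $0\le\xi\le\theta<\pi/2$. The claimed value is $d\sin^2(\theta-\xi)$.

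\emph{Lower bound.} Let $\lambda_c$ be the least eigenvalue of $E_c$, with unit eigenvector $k_c$, and put $\Lambda=\sum_c\lambda_c\le1$. If $\Lambda>0$, the POVM $\{E_c\}$ is a mixture, with weight $\Lambda$, of the trivial POVM $\{\lambda_cI/\Lambda\}$ and another POVM. With the trivial POVM the flag is independent of everything else, and the behaviour is LF. So $\omega\ge\Lambda$.

Let $Q_c=I-\proj{k_c}$, and split $\Tr K_{c,i}=\ip{k_c}{K_{c,i}k_c}+\Tr(K_{c,i}Q_c)$. Cauchy--Schwarz gives
\[
\sum_i|\ip{k_c}{K_{c,i}k_c}|^2\le\lambda_c,\qquad
\sum_i|\Tr(K_{c,i}Q_c)|^2\le(d-1)(\Tr E_c-\lambda_c).
\]
Write $\Lambda=d\sin^2\varphi$ with $0\le\varphi\le\theta$. Lemma~\ref{lem:eps} and the triangle inequality in $\ell^2$ yield
\[
\cos\xi\le\frac{\sqrt\Lambda+\sqrt{(d-1)(d-\Lambda)}}{d}=\cos(\theta-\varphi).
\]
Thus $\varphi\ge\theta-\xi$, as required.

\emph{Upper bound.} Put $\eta=\sin^2(\theta-\xi)$ and take
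\begin{equation}\label{eq:onebox}
K_c=\sqrt\eta\,\proj c+\sqrt{\frac{1-\eta}{d-1}}\,(I-\proj c),\qquad c\in\mathbb Z_d .
\end{equation}
Then $\sum_cK_c=\sqrt d\cos\xi\;I$, so the disturbance is at most $\epsilon$. Use the maximally entangled state. Define $Y\ket{f_m}=e^{i\vartheta_m}\ket{f_m}$ with $\vartheta_m=2\pi m/(Nd)$, so that $Y^N\ket k=\ket{k+1}$. Let setting $t$ measure in the basis $\{Y^t\ket k\}_k$. By \eqref{eq:born}, $P_{\rm hit}=\eta$, and each of the $N$ terms of $\Delta$ equals
\[
1-\Big|\frac1d\sum_me^{i\vartheta_m}\Big|^2
\le\frac1{2d^2}\sum_{m,m'}(\vartheta_m-\vartheta_{m'})^2
=\frac{\pi^2(d^2-1)}{3N^2d^2}.
\]
Hence $\Delta<\pi^2/(3N)$, and Lemma~\ref{lem:ineq} gives $\omega\le d\eta+(d-1)\pi^2/(3N)$. Now let $N\to\infty$.
\end{proof}

\section{Discussion and falsifiable criteria}
\textbf{What is new.} Small disturbance does not protect the friend's outcome in any fraction of the runs, once the object is large enough. For a $d$-level object there are two exact thresholds. The LF weight can approach zero from $\epsilon=1/d$ onwards, and a logical contradiction in every run is possible from $\epsilon=2/d$ onwards.

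\textbf{Falsifiable target.} Take \eqref{eq:onebox} with $\eta=0$, so that $\epsilon=1/d$, and let $N=8d$. Suppose that for each pair of settings the observed distribution is within total-variation distance $\nu$ of the ideal one. The left side of \eqref{eq:dbox} is then at most $\pi^2/24+8d^2\nu$. The inequality is still violated for $\nu\le\epsilon^2/16$.

\textbf{Limits.} A gentle paradox is necessarily hard to observe. If Alice measured the object without reversing the module, the flag would survive and the statistics would be LF. They would differ from the true statistics by at most $\epsilon$ in total variation for each pair of settings. No protocol therefore tolerates arbitrary errors of size $\epsilon$. In addition, the number of settings in Theorem~\ref{thm:main} is finite, but we have not optimized it and it may be large.

\section{Outlook}
Three questions remain open: (i) how few settings Theorem~\ref{thm:main} requires; (ii) whether $\omega=0$ is attained with finitely many settings when $1/d\le\epsilon<2/d$ and $d\ge3$, where no possibilistic proof can exist; and (iii) how far the condition $\kappa^2<2$ on the state can be relaxed.

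\appendix

\section{Proof of the growth lemma}\label{app:grow}
Put $V_n=T^nV$ and $W_n=T^n(V+\C w)$, so that $V_n$ has codimension one in $W_n$. Call $u\in W_n$ \emph{$n$-null} if $\C u\in\N_{j+n}$. By \eqref{eq:ladder} we have $V_n\in\N_{j+n}$, so all vectors of $V_n$ are $n$-null. Property (N2) gives the following rule.
\begin{quote}
\emph{Splitting.} If $u_1,u_2\in W_{n+1}$ are orthogonal and $Ru_1,Ru_2$ are $n$-null, then $u_1+u_2$ is $(n+1)$-null.
\end{quote}
For nonzero $u\in W_n$, let $q_n(u)=\dist(u,V_n)^2/\|u\|^2\le1$. Since $RV_{n+1}=V_n$ and $\|Ru\|\ge\|u\|/\|T\|$,
\begin{equation}\label{eq:distort}
q_n(Ru)\le\kappa^2q_{n+1}(u)\qquad(0\ne u\in W_{n+1}).
\end{equation}
Steps 1--3 show that all vectors near $V_3$ are null. Step 4 enlarges this neighbourhood.

\paragraph{Step 1: a null plane outside $V_1$.}
As $\dim V_1\ge2$, some nonzero $e\in V_1$ is orthogonal to $Tw$. By (N2), the plane $L=\C e\oplus\C Tw$ lies in $\N_{j+1}$. Hence $Ru$ is $1$-null for every $u\in TL$.

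Let $f$ be a unit vector of $W_2$ orthogonal to $V_2$. The plane $TL$ contains $Te\in V_2$ and is not contained in $V_2$. It therefore has a basis $v,\ z_0+f$ with $v,z_0\in V_2$, $\|v\|=1$ and $z_0\perp v$.

\paragraph{Step 2: vectors near $V_2$ that overlap $v$.}
\emph{For every $\zeta>0$ there is $r>0$ such that each nonzero $u\in W_2$ with $|\ip vu|\ge\zeta\|u\|$ and $q_2(u)<r$ is $2$-null.}

We may assume $q=q_2(u)>0$. Rescale $u$ to $z+f$ with $z\in V_2$, so that $\|u\|^2=1/q$. For $t\in\C$, write
\[
u=(z_0+tv+f)+(z-z_0-tv).
\]
The first term lies in $TL$ and the second in $V_2$. By splitting, it suffices to make them orthogonal, which means
\[
|t|^2-\bar t\beta=\alpha,\qquad
\alpha=\ip{z_0}z-\|z_0\|^2,\qquad\beta=\ip vz=\ip vu\ne0 .
\]
With $t=\beta\bar s$ and $\gamma=\alpha/|\beta|^2$, this becomes $|s|^2-s=\gamma$. Set $\operatorname{Im}s=-\operatorname{Im}\gamma$. What remains is a real quadratic equation for $\operatorname{Re}s$ with discriminant $1+4\operatorname{Re}\gamma-4(\operatorname{Im}\gamma)^2$. This is positive if $|\gamma|\le1/5$. Finally,
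\[
|\gamma|\le\big(\|z_0\|\sqrt q+\|z_0\|^2q\big)/\zeta^2,
\]
which is at most $1/5$ for all sufficiently small $q$.

\paragraph{Step 3: all vectors near $V_3$.}
\emph{There is $r_3>0$ such that each nonzero $u\in W_3$ with $q_3(u)<r_3$ is $3$-null.}

Since $Tv\in V_3$ and $\ip{Rv}{Tv}=1$, we have $P_{V_3}Rv=mg$ for a unit vector $g$ and some $m>0$. Let $u\in W_3$ be a unit vector with $q=q_3(u)<1$. Write $u=\sqrt{1-q}\,e+\phi$, where now $e\in V_3$ is a unit vector, $\phi\perp V_3$ and $\|\phi\|^2=q$. Choose a phase $\chi$ with $\ip e{\chi g}\ge0$, and let $h$ be the unit vector along $e+\chi g$. Then $|\ip he|\ge1/\sqrt2$ and $|\ip hg|\ge1/\sqrt2$. Put
\[
u_1=\ip hu\,h+\phi,\qquad u_2=u-u_1 .
\]
The vector $u_2$ lies in $V_3$ and is orthogonal to $h$, hence to $u_1$. By splitting, it suffices to show that $Ru_1$ is $2$-null.

We have $1/2\le\|u_1\|^2\le1$, so \eqref{eq:distort} gives $q_2(Ru_1)\le2\kappa^2q$. Also $\|Ru_1\|\le\|R\|$, and
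\[
|\ip v{Ru_1}|=|\ip{Rv}{u_1}|\ \ge\ \frac m2\sqrt{1-q}-\|R\|\sqrt q .
\]
The right side is at least $m/4$ for small $q$. Hence Step 2, with $\zeta=m/(4\|R\|)$, applies to $Ru_1$ whenever $q$ is below a threshold that does not depend on $u$.

\paragraph{Step 4: doubling.}
Suppose that every nonzero vector of $W_n$ with $q_n<r_n$ is $n$-null. Let $u\in W_{n+1}$ be nonzero with
\[
q_{n+1}(u)<r_{n+1}:=2r_n/\kappa^2 .
\]
As $\dim V_{n+1}\ge2$, there is $e\in V_{n+1}$ with $e\perp u$ and $\|e\|=\|u\|$. The vectors $u_\pm=(u\pm e)/2$ are orthogonal, sum to $u$, and satisfy $q_{n+1}(u_\pm)=q_{n+1}(u)/2$. By \eqref{eq:distort}, $q_n(Ru_\pm)<r_n$. So $u$ is $(n+1)$-null by splitting.

Since $\kappa^2<2$, we have $r_n>1$ for some $n$, and then every vector of $W_n$ is $n$-null. Write $W_{n+1}=V_{n+1}\oplus\C f'$ with $f'\perp V_{n+1}$. Both $RV_{n+1}=V_n$ and $\C Rf'$ lie in $\N_{j+n}$, so (N2) gives $W_{n+1}\in\N_{j+n+1}$. \qed

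\section{Why one excluded direction is not enough}\label{app:converse}
Suppose that $\dim\ker E_c\le1$ for some flag $c$. We show that in every protocol some flag has an account.

If $\psi$ is a unit vector in the range of $\rho$, then every event of positive probability for $\psi$ has positive probability for $\rho$. We may therefore assume that the state is pure. Compress all effects to its Schmidt supports and identify both supports with $\C^r$, so that the state is some $\psi_R$. If $r=1$, the statistics factorize. Choosing one outcome of positive probability for each setting then gives an account.

Let $r\ge2$, and put $T=R^{-1}$. The kernel of the compressed $E_c$ is the intersection of the original kernel with the support. So it lies in $\C k$ for some $k\ne0$. Let $\mathcal C$ be the cone of finite nonnegative combinations of $k,Tk,T^2k,\dots$. Then $T\mathcal C\subseteq\mathcal C$. Any two nonzero vectors of $\mathcal C$ have a strictly positive inner product, because $\ip{T^mk}{T^nk}=\ip k{T^{m+n}k}>0$. Call an effect \emph{idle} if it equals $\proj v$ for some $v\in\mathcal C$, possibly zero. Call it \emph{active} otherwise.

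\paragraph{Every POVM has an active effect.}
Let $D$ be the sum of its idle effects. We claim that
\begin{equation}\label{eq:perron}
\ker(I-D)\subseteq\C v\quad\text{for some }v\in\mathcal C .
\end{equation}
This is clear if $D=0$. Otherwise $D=MM^\dagger$, where the columns of $M$ are nonzero vectors of $\mathcal C$. The matrix $M^\dagger M$ has strictly positive entries. By Perron's theorem, its largest eigenvalue is simple and has an entrywise positive eigenvector $z$. Thus the top eigenspace of $D$ is spanned by $Mz\in\mathcal C$. Since $D\le I$, this proves \eqref{eq:perron}. As $r\ge2$, it follows that $D\ne I$.

\paragraph{An active effect has an active partner in every POVM of the other party.}
Suppose that $ARB=0$ for all active $B$ in some POVM. Summing over them gives $(I-D)RA=0$. By \eqref{eq:perron}, the range of $A$ lies in $\C Tv$ with $Tv\in\mathcal C$. So $A$ is idle. The argument is the same with the parties exchanged.

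\paragraph{Every active effect of Bob is compatible with $c$.}
If $E_cRB=0$, then the range of $B$ lies in $\C Tk$, so $B$ is idle.

\medskip
For $x\ne0$, let $\Omega_{xy}$ consist of the pairs of active outcomes that have positive probability. Let $\Omega_{0y}$ consist of the pairs $(c,b)$ with $b$ active. By the three statements above, these sets are nonempty and satisfy (i) and (ii). For every setting other than $x=0$, the outcomes that occur are exactly the active ones, whatever the other party's setting. This gives (iii). \qed

\section{The two-qutrit game}\label{app:game}
Take the protocol of Theorem~\ref{thm:main}(b) with $d=3$. By \eqref{eq:ladder}, we may put the roots of the three trees of Lemma~\ref{lem:sound} at a common odd level $J$. The referee chooses settings uniformly, and the players lose exactly when their answers have $p(a,b|x,y)=0$.

Part (a) of Corollary~\ref{cor:game} holds because \eqref{eq:state} has eigenvalues $3/12$, $4/12$ and $5/12$. For (c), the support of a perfect no-signalling strategy that always answers $c$ to $x=0$ would be an account of $c$.

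For (b), consider a strategy on a maximally entangled state. After transposing Bob's effects, its probabilities are $\tau(AB)$, where $\tau$ is the normalized trace. Write $\|X\|_\tau=\tau(X^\dagger X)^{1/2}$. Let $\delta$ be the largest probability of a losing answer pair, over all pairs of questions. For the effects of any losing pair,
\begin{equation}\label{eq:lose}
\|AB\|_\tau^2=\|BA\|_\tau^2=\tau(A^2B^2)\le\tau(AB)\le\delta .
\end{equation}
Fix $c$, and let $\hat E$ be the strategy's effect for the answer $c$ to $x=0$. At a node \eqref{eq:test} of level $j\ge1$ in the tree of $c$, let $\hat G,\hat G',\hat F$ be the strategy's three effects. We show by induction that
\begin{equation}\label{eq:induct}
\|(I-\hat F)\hat E\|_\tau\le(2^{j+1}-2)\sqrt\delta .
\end{equation}
If the child $RU$ is a leaf, then $\|\hat G\hat E\|_\tau\le\sqrt\delta$ by \eqref{eq:lose}. Otherwise let $\hat F_1$ be the strategy's effect for that child's marked outcome. Then
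\[
\|\hat G\hat E\|_\tau\le\|\hat G\hat F_1\|_\tau+\|(I-\hat F_1)\hat E\|_\tau\le(2^j-1)\sqrt\delta .
\]
The same bounds hold for $\hat G'$. Since $I-\hat F=\hat G+\hat G'$, we obtain \eqref{eq:induct}.

The root is a setting of Bob whose marked answer always loses, so there $\|\hat F\hat E\|_\tau\le\sqrt\delta$. Hence $\tau(\hat E)\le\|\hat E\|_\tau\le2^{J+1}\sqrt\delta$. Summing over the three flags gives $1\le3\cdot2^{J+1}\sqrt\delta$. This lower bound on $\delta$ does not depend on the dimension. \qed

\section{Literature and novelty positioning}
\begin{enumerate}
\item \textbf{Local Friendliness.} The idea of an $\epsilon$-bounded friend is due to \cite{vL}, which also mentions the diamond norm as a possible measure. The scenario and assumptions are those of \cite{Bong,WCR,HC}. Haddara and Cavalcanti asked for necessary or sufficient conditions for possibilistic contradictions. Theorem~\ref{thm:main}(a) gives both for total paradoxes with one quantum friend. Chained inequalities were first applied to LF weights in \cite{Moreno}.

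\item \textbf{Ingredients of Theorem~\ref{thm:main}.} Passing a certainty back and forth through a non-maximally entangled state is Hardy's ladder \cite{Ladder}. Closing a set of excluded vectors under orthogonal sums is the method of Bell's corollary to Gleason's theorem \cite{Bell}, and Steps 1--3 of Appendix~\ref{app:grow} adapt Piron's descent lemma (see \cite{CKM}). Transferring such arguments to two parties goes back to \cite{HR}. Our contribution is to seed the closure with the ladder, to show that it outgrows the distortion caused by $R$, and to prove the matching converse.

\item \textbf{Ingredients of Theorem~\ref{thm:weight}.} That chained correlations force unbiased outcomes under no-signalling is due to \cite{BKP}; see also \cite{CR}. The estimate on Kraus traces is in the style of Banaszek \cite{Banaszek}. Other information--disturbance relations are known in diamond norm \cite{HW} and from nonlocality \cite{Lodyga}. We claim only the exact trade-off for the LF weight.

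\item \textbf{Pseudo-telepathy.} Renner et al.\ \cite{Renner} showed that non-maximally entangled states, including qutrit states, can win pseudo-telepathy games. Lalonde \cite{Lalonde} first showed that such states can be necessary, in dimension six. Chen \cite{Chen} and Man\v{c}inska \cite{Mancinska} gave examples of Schmidt rank five, and the latter also one of rank four. The new point in Corollary~\ref{cor:game}(a,b) is the minimal rank. Part (c) shows that the guessing attacks of \cite{Acin,RLW} do not extend to all two-player pseudo-telepathy games.
\end{enumerate}

\end{document}
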